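\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{natbib}
\usepackage{hyperref}
\usepackage{thm-restate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\ind}[1]{\mathbf{1}\left[#1\right]}
\newcommand{\bv}{\bar{v}}
\newcommand{\down}[1]{\lfloor #1\rfloor_{\delta}}

\begin{document}

\title{Revenue Maximization with Costly Participation:\\
A Short Proof via Random Prices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the sale of one item to independent buyers, each with a private
value and a private participation cost. Gonczarowski, Immorlica, Li, and Lucier
showed that a mechanism earning half of the optimal revenue, up to an additive
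$\epsilon$, can be found in polynomial time. We give a short, self-contained
proof of their theorem. Each buyer in turn faces a random price that is drawn
after she enters, and the buyers are linked only through a common price floor,
chosen as in the classical prophet inequality. The proof needs no constraints on
sale probabilities and no contention resolution, and it removes the dependence
of the running time on the density of the costs. Randomizing the floor improves
the fraction from $1/2$ to $1-1/e$.
\end{abstract}

\section{Introduction}

A seller who faces one buyer and knows the distribution of her value can do no
better than to post a price \citep{myerson1981}. This ceases to be true if the
buyer must bear a private cost in order to take part. Suppose that she has value
$\$2$ and no cost, or value $\$6$ and cost $\$2$, with equal probability, and
that ties favor the seller. No fixed price earns more than $\$2$. Now let the
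seller promise to toss a fair coin \emph{after} the buyer enters, and to ask for
$\$2$ or $\$6$ accordingly. Both types enter, and the expected revenue is
$\$2.5$.

With several buyers there is a further difficulty. Competition changes each
buyer's chance of winning, and with it her willingness to enter, so the seller's
problem is not convex. \citet{gill2024} nevertheless proved that a mechanism
with revenue $\frac12\opt-\epsilon$ can be computed efficiently. Their running
time is polynomial in the number of buyers, in $1/\epsilon$, and in either the
support sizes or a bound on the density of the costs. In this paper we give a
simpler proof of that result.

\subsection{Our Contributions}

\paragraph{A Short Proof of the Approximation Theorem.}
The benchmark $\opt$ is the supremum of expected revenue over all mechanisms and
all their equilibria. A buyer's value and cost may be correlated in any way.

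\begin{restatable}{theorem}{thmmain}\label{thm:main}
Let $n$ buyers have independent types in $[0,1]^2$, and let $\epsilon>0$. In
time polynomial in $n$ and $1/\epsilon$, one can compute a sequential mechanism
that earns at least $\frac12\opt-\epsilon$ in expectation, however the buyers
break ties.
\end{restatable}

Like the original algorithm, ours reads the probabilities of polynomially many
grid rectangles. For an explicitly listed discrete distribution, tabulating them
takes additional time polynomial in the support size. Theorem~\ref{thm:main}
therefore contains Theorem~1 of \citet{gill2024}, and it requires no density
bound.

The original proof assigns each buyer a budget of sale probability. It tracks
this budget in a single-buyer dynamic program, shows that mixtures of two
mechanisms suffice under a budget, divides the budget among the buyers by a
second dynamic program, and applies online contention resolution. Rounding
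perturbs the sale probabilities, and the density bound serves to control these
errors. Our proof never estimates a sale probability, so it needs none of these
arguments. It has three steps.

\medskip\noindent
\textit{Step 1: Charging for the Item.}
Imagine that the seller pays $\lambda$ whenever she allocates the item. Her
revenue is at most $\lambda$ plus the sum of her profits from the individual
buyers. Each of these profits is at most what a random price in $[\lambda,1]$
can earn from that buyer alone.

\medskip\noindent
\textit{Step 2: Optimizing a Random Price.}
Lowering a random price drives no buyer away. We can therefore round it down to a
short list of grid prices, and the best list is a longest path in an acyclic
graph.

\medskip\noindent
\textit{Step 3: Choosing the Floor.}
Choose $\lambda$ so that the single-buyer profits add up to about $\lambda$.
Then $\opt$ is at most about $2\lambda$. Offering the lists one after another
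earns about $\lambda$ or more, whatever the probability of a sale.

\paragraph{An Improved Approximation.}
The same lemmas give the fraction $1-1/e$ when each buyer's floor is drawn at
random (Theorem~\ref{thm:improved}). This extension is not used in the proof of
Theorem~\ref{thm:main}.

\subsection{Related Work}

The closest work is \citet{gill2024}, which contains the only earlier proof of
the theorem that we know. Our longest-path computation is their unconstrained
single-buyer dynamic program, written in different coordinates and with a
production cost added. Single-buyer pricing with both production costs and
private outside options was studied by \citet{rochet2002}.

The tools in Step~1 are standard. Bounding an auction by the single-buyer
mechanisms it induces is the ex-ante relaxation of \citet{alaei2014}, which we
use in Lagrangian form. Reading a monotone allocation rule as a distribution of
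prices is a familiar consequence of \citet{myerson1981}. For the description of
mechanisms by convex utility functions, and for the elimination of negative
payments, see \citet{hart2017}.

Step~3 is the threshold argument for the prophet inequality due to
\citet{samuelcahn1984}, which \citet{chawla2010} applied to sequential pricing.
\citet{lee2018} relate ex-ante prophet inequalities to online contention
resolution by duality. In a model of costly search, \citet{bowers2025} also
combine thresholds with a single-agent problem solved at a given threshold. Our
extension to $1-1/e$ adapts the decreasing thresholds of \citet{esfandiari2017},
following the analysis with independent arrival times of \citet{ehsani2018}.
Our contribution is to show that, once mechanisms are written as random prices,
these arguments handle both the entry decisions and the rounding errors. We
prove every step that we use.

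\subsection{Roadmap}

Section~\ref{sec:model} gives the model. Sections~\ref{sec:prices},
\ref{sec:single}, and~\ref{sec:multi} carry out the three steps.
Section~\ref{sec:discussion} discusses the scope of the argument and open
questions.

\section{Model and Preliminaries}
\label{sec:model}

There is one item and there are $n$ buyers. Buyer $i$ privately knows her type
$(v_i,c_i)\in[0,1]^2$, consisting of a value and a participation cost. The types
of different buyers are independent, and their distributions are known.

\paragraph{Mechanisms.}
We use the model of \citet{gill2024}. A mechanism is any communication protocol,
possibly randomized and adaptive, that ends with allocations $X_i\in\{0,1\}$,
where $\sum_iX_i\le1$, and payments $P_i\in\mathbb{R}$. A buyer may receive
messages before she first speaks. With her first message she either opts out or
enters. If she opts out, or is never asked to speak, then $X_i=P_i=0$ and her
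utility is zero. If she enters, her utility is $v_iX_i-P_i-c_i$. We write $\opt$
for the supremum of $\E[\sum_iP_i]$ over mechanisms and their Bayes--Nash
equilibria. As usual, statements about equilibrium behavior hold for almost
every type and history.

\paragraph{Random Prices.}
A \emph{random price} is a bounded random variable $T$ independent of the types.
To offer it, the seller announces its distribution. If the buyer enters, $T$ is
drawn and she may buy at that price. Before paying her cost, a buyer with value
$z$ gains
\[
u_T(z)=\E[(z-T)^+]=\int_{-\infty}^{z}\Pr[T\le y]\,\mathrm{d}y
\]
from entering. For $T\ge\lambda$ and a random type $(v,c)$, define
\[
\pi_\lambda(T;v,c)=\E\bigl[(T-\lambda)\,\ind{T\le v,\ c\le u_T(v)}\bigr],
\]
where the expectation is over both the price and the type. This is the profit of
a seller with production cost $\lambda$ when ties are broken in her favor.

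\paragraph{Computation.}
Fix a positive integer $m$, and let $\delta=1/m$ and
$\Psi=\{0,\delta,2\delta,\dots,1\}$. Write $\down{z}$ for $z$ rounded down to
$\Psi$, and $\bv_i$ for $v_i$ rounded up, so that $v_i\le\bv_i<v_i+\delta$. The
algorithm reads only the numbers
\[
D_i(k,j)=\Pr[\bv_i=k\delta,\ c_i\le j\delta^2],
\qquad 0\le k\le m,\quad 0\le j\le m^2.
\]
Each is a difference of two values of buyer $i$'s joint distribution function.
In the discrete case it is a sum over her support.

\section{Random Prices Suffice}
\label{sec:prices}

We first show that no mechanism makes more profit from a buyer than random
prices can make from her alone.

\begin{lemma}\label{lem:prices}
For every mechanism and equilibrium, every buyer $i$, and every
$\lambda\in[0,1]$,
\[
\E[P_i-\lambda X_i]\le\sup_T\pi_\lambda(T;v_i,c_i),
\]
where $T$ ranges over random prices with values in $[\lambda,1]$.
\end{lemma}

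\begin{proof}
Condition on what buyer $i$ has seen of the protocol when she is first asked to
speak. It suffices to prove the bound under this conditioning. She has not yet
affected the protocol, so her type retains its prior distribution and is
independent of the state of the protocol and the other types. Given the others'
strategies, each of her plans for entering and continuing therefore yields a
winning probability $x$ and an expected payment $p$ that do not depend on her
type. Let $M$ be the set of these pairs. A type $(v,c)$ that enters chooses a
pair in $M$ maximizing $xv-p$, and this maximum is at least $c$.

Keep only the profitable pairs, and set
\[
U(z)=\sup\bigl(\{0\}\cup\{xz-p:(x,p)\in M,\ p>\lambda x\}\bigr).
\]
The function $U$ is convex, has slopes in $[0,1]$, and vanishes for
$z\le\lambda$. Its right derivative $U'_+$ is nondecreasing and
right-continuous. Hence there is a random price $T\in[\lambda,1]$ with
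$\Pr[T\le z]=U'_+(z)$ for $z<1$ and the remaining mass at $1$. Integrating gives
$u_T=U$ on $[0,1]$.

Suppose that type $(v,c)$ enters and chooses a pair with $p>\lambda x$. Then
$u_T(v)=xv-p\ge c$, and $v>\lambda$ because $0\le xv-p<x(v-\lambda)$. The line
$z\mapsto xz-p$ supports $U$ at $v$, so $x\le U'_+(v)\le\Pr[T\le v]$. Thus
\[
p-\lambda x=(v-\lambda)x-u_T(v)
\le(v-\lambda)\Pr[T\le v]-u_T(v)
=\E_T\bigl[(T-\lambda)\ind{T\le v}\bigr].
\]
Since $c\le u_T(v)$, the right side is this type's contribution to
$\pi_\lambda(T;v_i,c_i)$. Every other choice gives the mechanism nonpositive
profit, while every type contributes a nonnegative amount to $\pi_\lambda$.
Averaging over types and their choices proves the lemma.
\end{proof}

\section{Profit Optimization for a Single Buyer}
\label{sec:single}

We now restrict attention to finitely many random prices, and evaluate them
against the rounded values.

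\begin{definition}
For $\lambda\in\Psi$, a \emph{price list with floor $\lambda$} is a random price
drawn uniformly from $m$ entries in $\Psi\cap[\lambda,1]$, with repetitions
allowed. Let $W_i(\lambda)$ be the maximum of $\pi_\lambda(T;\bv_i,c_i)$ over
such lists $T$, and call a maximizer an \emph{optimal list} for buyer $i$. Let
$W(\lambda)=\sum_iW_i(\lambda)$.
\end{definition}

Note that $W\ge0$ and $W(1)=0$. The next three lemmas show that these quantities
bound the optimal revenue, can be computed, and can be collected from the actual
buyers.

\begin{lemma}\label{lem:upper}
For every $\lambda\in\Psi$, we have $\opt\le\lambda+W(\lambda)+2n\delta$.
\end{lemma}

\begin{proof}
Write any random price in $[\lambda,1]$ as $S=Q(Y)$, where $Y$ is uniform on
$[0,1)$ and $Q:[0,1]\to[\lambda,1]$ is nondecreasing. Then
$T=\down{Q(\down{Y})}$ is a price list with floor $\lambda$. It satisfies
$T\le S$ and
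\[
\E[S-T]\le\delta+\delta\sum_{j=1}^m\bigl(Q(j\delta)-Q((j-1)\delta)\bigr)
\le2\delta.
\]
Since $T\le S$ and $v_i\le\bv_i$, the event $\{S\le v_i,\ c_i\le u_S(v_i)\}$ is
contained in $\{T\le\bv_i,\ c_i\le u_T(\bv_i)\}$. As $T\ge\lambda$, it follows
that
\[
\pi_\lambda(S;v_i,c_i)\le\pi_\lambda(T;\bv_i,c_i)+\E[S-T]
\le W_i(\lambda)+2\delta.
\]
By Lemma~\ref{lem:prices}, every equilibrium of every mechanism has
$\E[P_i]\le\lambda\E[X_i]+W_i(\lambda)+2\delta$. Sum over $i$ and use
$\sum_iX_i\le1$.
\end{proof}

\begin{lemma}\label{lem:compute}
For every buyer $i$ and every $\lambda\in\Psi$, the value $W_i(\lambda)$ and an
optimal list can be computed with $O(m^5)$ arithmetic operations.
\end{lemma}

\begin{proof}
Let $\lambda=\ell\delta$. Suppose that a list $T$ has $a_k$ entries that are at
most $k\delta$, and that these sum to $s_k\delta$. Here $a_k\le m$ and
$s_k\le m^2$ are nonnegative integers. We have
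$u_T(k\delta)=\delta^2(ka_k-s_k)$ and
$\E[(T-\lambda)\ind{T\le k\delta}]=\delta^2(s_k-\ell a_k)$, so
\begin{equation}\label{eq:path}
\pi_\lambda(T;\bv_i,c_i)
=\sum_{k=\ell}^m\delta^2(s_k-\ell a_k)\,D_i(k,\,ka_k-s_k).
\end{equation}
Build the list in increasing order, starting from the state $(\ell-1,0,0)$. For
$k=\ell,\dots,m$, adding $j\in\{0,\dots,m-a\}$ copies of the price $k\delta$
leads from state $(k-1,a,s)$ to state $(k,a+j,s+jk)$. Lists correspond exactly
to paths that end at a state of the form $(m,m,s)$. The $k$th term of
\eqref{eq:path} depends only on the state $(k,a_k,s_k)$, and we take it as the
weight of that state. An optimal list is then a maximum-weight path in an
acyclic graph with $O(m^4)$ vertices and $O(m^5)$ edges.
\end{proof}

A discount of $\delta$ makes up for having rounded the values upward.

\begin{lemma}\label{lem:discount}
Let $T$ be an optimal list with floor $\lambda$ for buyer $i$. Offer her the
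random price $T-\delta$, and let $X$ indicate that she buys. Under any best
response, $\E[(T-\lambda)X]\ge W_i(\lambda)$.
\end{lemma}

\begin{proof}
Suppose that $T\le\bv_i$ and $c_i\le u_T(\bv_i)$. Then $T-\delta<v_i$. Moreover,
$u_T$ is strictly increasing from the smallest entry of the list onward, so
$u_{T-\delta}(v_i)=u_T(v_i+\delta)>u_T(\bv_i)\ge c_i$. She thus strictly prefers
to enter and to buy. Hence $X\ge\ind{T\le\bv_i,\ c_i\le u_T(\bv_i)}$. Multiply
by $T-\lambda\ge0$ and take expectations.
\end{proof}

\section{Mechanisms for Multiple Buyers}
\label{sec:multi}

\subsection{A Mechanism with a Common Floor}

We can now prove the main theorem, which we recall from the introduction.

\thmmain*

\begin{proof}
Take $m=\lceil(n+2)/\epsilon\rceil$. By Lemma~\ref{lem:compute}, we can compute
optimal lists for all buyers and all floors with $O(nm^6)$ operations. Let
$\lambda$ be the largest point of $\Psi$ with $W(\lambda)\ge\lambda$. It exists
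because $W(0)\ge0$, and it is less than $1$ because $W(1)=0$. Since
$W(\lambda+\delta)<\lambda+\delta$, Lemma~\ref{lem:upper} at $\lambda+\delta$
gives
\begin{equation}\label{eq:floor}
\opt\le2(\lambda+\delta)+2n\delta.
\end{equation}

Approach the buyers in any fixed order until the item is sold. Offer buyer $i$
the random price $T_i-\delta$, where $T_i$ is her optimal list with floor
$\lambda$ and the draws are independent.

Let $q$ be the probability that the item is sold. Buyer $i$ is approached with
probability at least $1-q$, and this event is independent of her type and of
$T_i$. By Lemma~\ref{lem:discount},
$\E[(T_i-\lambda)X_i]\ge(1-q)W_i(\lambda)$. The expected revenue is therefore
\[
(\lambda-\delta)q+\sum_i\E[(T_i-\lambda)X_i]
\ \ge\ \lambda q+(1-q)W(\lambda)-\delta
\ \ge\ \lambda-\delta.
\]
By \eqref{eq:floor}, this is at least
$\frac12\opt-(n+2)\delta\ge\frac12\opt-\epsilon$.
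\end{proof}

\paragraph{Remark: The Form of the Mechanism.}
The seller could equally ask each entrant for her value, and sell when the
report is at least the drawn price. This is a sequential opt-out-or-revelation
mechanism in the sense of \citet{gill2024}. An approached buyer's payoff does
not depend on anyone else, so entry decisions are unique up to ties. All prices
are nonnegative unless $\lambda=0$, in which case not selling at all also meets
the guarantee.

\paragraph{Remark: Densities and Estimated Probabilities.}
The discount may attract many additional types and change $q$ substantially. The
revenue bound holds for every $q$, which is why no density bound is needed.
Exact probabilities are not needed either. If each $D_i(k,j)$ is replaced by a
nonnegative estimate within $\gamma$, then \eqref{eq:path} changes by at most
$(m+1)\gamma$ for every list. Both \eqref{eq:floor} and the revenue bound then
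lose at most $n(m+1)\gamma$, so inverse-polynomial accuracy suffices.

\paragraph{Remark: A Single Buyer.}
For $n=1$, Lemmas~\ref{lem:upper} and~\ref{lem:discount} with $\lambda=\delta$
give revenue at least $W(\delta)\ge\opt-3\delta$. This recovers the single-buyer
approximation scheme of \citet[Theorem~2]{gill2024}.

\subsection{An Improvement with Random Floors}

\citet{gill2024} remark that the correlation-gap method for obtaining the
fraction $1-1/e$ does not directly apply to this problem. We obtain that
fraction by drawing a floor for each buyer and approaching the buyers with
higher floors first. The proof is in Appendix~\ref{apx:improved}.

\begin{restatable}{theorem}{thmimproved}\label{thm:improved}
In the setting of Theorem~\ref{thm:main}, one can compute in time polynomial in
$n$ and $1/\epsilon$ a sequential mechanism with a random order that earns at
least $(1-1/e)\opt-\epsilon$ in expectation, however the buyers break ties.
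\end{restatable}

\section{Discussions}
\label{sec:discussion}

We have shown that the approximation theorem follows from an unconstrained
single-buyer pricing problem and the choice of one threshold. The argument uses
the communication model of the original theorem in two places.
Lemma~\ref{lem:prices} uses that a buyer cannot speak before she enters, and the
mechanism uses that the seller can tell her beforehand whether the item is still
available.

Two questions are left unanswered here. The first, raised by \citet{gill2024},
is whether a constant approximation can be computed when all buyers must decide
on entry at once, with no prior communication. The second is whether the
multi-buyer problem admits a polynomial-time approximation scheme.

\appendix
\section{Missing Proof for Random Floors}
\label{apx:improved}

\thmimproved*

\begin{proof}
Take $m=\lceil(2n+3)/\epsilon\rceil$, and compute all optimal lists by
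Lemma~\ref{lem:compute}. Put $\rho_k=\delta/W(k\delta)$, where
$\delta/0=\infty$. Let $K\in\{0,\dots,m\}$ be the largest integer with
$\sum_{k=1}^K\rho_k\le1$. Since $W(1)=0$, we have $K<m$.

Independently give each buyer level $k\in\{1,\dots,K\}$ with probability
$\rho_k$, and exclude her with the remaining probability. Approach the buyers in
decreasing order of level, with ties broken by index, until the item is sold. A
buyer $i$ of level $k$ is offered $T_{ik}-\delta$, where $T_{ik}$ is her optimal
list with floor $k\delta$. She is told nothing else.

Call a buyer \emph{willing} if she has a level and would buy if approached. This
depends only on her own level, type, price, and private randomness. Let $L$ be
the highest level of a willing buyer, or $0$ if there is none. The item is sold
exactly when $L>0$, and it goes to a buyer of level $L$. The revenue is thus at
least $\delta L-\delta$ plus the winner's \emph{margin}, which is
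$T_{ik}-k\delta$ if buyer $i$ wins at level $k$, and zero if nobody wins.

Fix $i$ and $k$. The event that no other buyer of level at least $k$ is willing
has probability at least $\Pr[L<k]$, and it is independent of buyer $i$'s
variables. On this event she is approached if her level is $k$. By
Lemma~\ref{lem:discount}, sales to buyer $i$ at level $k$ contribute at least
$\rho_k\Pr[L<k]\,W_i(k\delta)$ to the expected margin. Summed over $i$, this is
$\delta\Pr[L<k]$. The expected revenue is therefore at least
\[
\delta\sum_{k=1}^K\Pr[L\ge k]-\delta+\delta\sum_{k=1}^K\Pr[L<k]=(K-1)\delta.
\]

It remains to bound $K$. Let $B=\opt-2n\delta$, so that
$W(k\delta)\ge B-k\delta$ by Lemma~\ref{lem:upper}. If
$(K+2)\delta<(1-1/e)B$, then $B>0$ and
\[
\sum_{k=1}^{K+1}\rho_k
\le\sum_{k=1}^{K+1}\frac{\delta}{B-k\delta}
\le\int_0^{(1-1/e)B}\frac{\mathrm{d}z}{B-z}=1,
\]
contradicting the choice of $K$. Hence
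\[
(K-1)\delta\ge(1-1/e)B-3\delta\ge(1-1/e)\opt-(2n+3)\delta
\ge(1-1/e)\opt-\epsilon.\qedhere
\]
\end{proof}

\end{document}
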